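# A short proof that eigenfunctions can have infinitely many isolated critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky, Logunov and Sodin constructed a smooth metric on the two-torus with a sequence of Laplace eigenfunctions, each having infinitely many isolated critical points. We give a one-page proof with an explicit metric. It needs no tuning of eigenvalues, no fixed point theorem and no limiting construction. The same eigenfunctions have a level set with infinitely many components. The metric can be taken arbitrarily close to the flat one, with such eigenfunctions occurring for a proportion of the spectrum arbitrarily close to 1.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We give a new proof of the following result.

**Theorem** (Buhovsky–Logunov–Sodin [2, Theorem 1]). *There exist a smooth Riemannian metric on $\mathbb T^2$ and a sequence of eigenfunctions of its Laplace–Beltrami operator, with eigenvalues tending to infinity, each of which has infinitely many isolated critical points.*

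### Previous work

The proof in [2] uses a metric $Q(x)(dx^2+dy^2)$ and eigenfunctions $F(x)\cos my$ with $F$ real. For each eigenfunction it inserts into $Q$ a separate cascade of oscillations, whose position must match the eigenvalue exactly. Moving one cascade perturbs all the eigenvalues. The positions are therefore found by eigenvalue estimates, an induction, Brouwer's fixed point theorem and a diagonal limit. A modification outlined in [2, §3] gives level sets with infinitely many components.

Bérard, Charron and Helffer [1, §4] gave an easy proof for **one** eigenfunction, with a metric arbitrarily close to the flat one. They prescribe $F$ and solve the eigenvalue equation for $Q$. The metric then depends on the prescribed function, so their argument does not give a sequence. I know of no proof of the full theorem other than that of [2].

### The result

Put $\psi(s)=e^{-1/s}\sin(1/s)$ for $s>0$ and $\psi(s)=0$ for $s\le 0$. This function is smooth, and all its derivatives vanish at $0$. Fix an integer $N\ge3$, for instance $N=3$, and set

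$$
H(x)=\varepsilon\,\psi(1-\cos Nx),\qquad Q=1+H'',\qquad g=Q(x)\,(dx^2+dy^2). \tag{1}
$$

Here $\varepsilon>0$ is any number small enough that $\max|H''|<1$. Then $g$ is a smooth metric on $\mathbb T^2$.

**Theorem 1.** *The metric (1) has a sequence of real eigenfunctions, with eigenvalues tending to infinity, such that for each function $u$ in the sequence:*

*(a) $u$ has infinitely many isolated critical points;*

*(b) the sets $\{u=1\}$ and $\{u>1\}$ each have infinitely many connected components.*

Part (a) is the full theorem of [2], and part (b) contains the level-set result of [2, §3]. What is new is the proof and the explicit metric. In Section 3, which is not needed for Theorem 1, we also show that such eigenfunctions can occur for most of the spectrum.

### The idea

Suppose that a real solution $F\not\equiv0$ of $F''+(\lambda Q-m^2)F=0$ has critical points accumulating at $x_*$. Then $F'(x_*)=F''(x_*)=0$ and $F(x_*)\neq0$, which forces $\lambda Q(x_*)=m^2$. This is one constraint on the metric for each eigenfunction, and most of [2] is devoted to meeting these constraints simultaneously.

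We instead use a complex solution $F=re^{i\theta}$ and the real eigenfunction $r(x)\cos(\theta(x)+my)$. Its critical points lie over those of $r$. The corresponding constraint is

$$\lambda Q(x_*)=m^2+\theta'(x_*)^2 ,$$

and it can be met by choosing the initial data of $F$. The metric needs no adjustment, and the single point $x_*=0$ serves the whole sequence.

### Sources of the ingredients

Metrics of this form, and the idea of deforming the plane waves $\sin(nx+y)$, come from Jakobson and Nadirashvili [4], who used them to produce eigenfunctions with *few* critical points. Rapidly decaying oscillations of $Q$ appear in [2], where the idea is credited to Nazarov. That paper also uses a symmetry of $Q$ to make all solutions periodic. A profile like $\psi$, and essentially our deduction of (b) from an oscillating amplitude, appear in [1]. Equation (3) below is the classical Ermakov–Pinney equation [6]. Writing a forcing term as the second derivative of an oscillating function is a device of Kartsatos [5]. We use no theorem from any of these papers.

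## 2. Proof of Theorem 1

Let $T=2\pi/N$. We use the following evident properties of $H$:

- $H$ is smooth, $T$-periodic, and real-analytic on $(0,T)$;
- $H(0)=H'(0)=H''(0)=0$;
- $H$ takes both positive and negative values in every interval $(0,\delta)$.

Fix an integer $m\neq0$, for instance $m=1$. We have $\Delta_g=Q^{-1}(\partial_x^2+\partial_y^2)$. So if $F\not\equiv0$ is a complex $2\pi$-periodic solution of

$$
F''+(\lambda Q-m^2)F=0,\qquad \lambda\in\mathbb R, \tag{2}
$$

then $u=\operatorname{Re}\big(F(x)e^{imy}\big)$ is a real eigenfunction on $\mathbb T^2$, with $-\Delta_g u=\lambda u$.

**Step 1. There are arbitrarily large $\lambda$ for which all solutions of (2) are $2\pi$-periodic.**

Let $\omega=e^{2\pi i/N}$. Since $|\omega|=1$, the problem

$$
-f''+m^2f=\lambda Qf,\qquad f(T)=\omega f(0),\quad f'(T)=\omega f'(0)
$$

is a regular self-adjoint Sturm–Liouville problem in $L^2([0,T],Q\,dx)$. It therefore has a sequence of real eigenvalues tending to $+\infty$ (see, e.g., [3, Ch. 2]).

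Extend an eigenfunction $f$ to $\mathbb R$ as a solution of (2). Since $Q$ is $T$-periodic, uniqueness for the initial value problem gives $f(x+T)=\omega f(x)$. The conjugate $\bar f$ also solves (2), and $\bar f(x+T)=\bar\omega\bar f(x)$. As $N\ge3$, we have $\omega\ne\bar\omega$, so $f$ and $\bar f$ form a basis of solutions. Both are $2\pi$-periodic because $\omega^N=1$.

**Step 2. For every $\lambda>m^2$, equation (2) has a solution whose modulus oscillates around 1.**

Put $k=\sqrt{\lambda-m^2}>0$, so that $\lambda Q-m^2=k^2+\lambda H''$. Let $F$ be the solution with

$$F(0)=1,\qquad F'(0)=ik .$$

The Wronskian $\operatorname{Im}(\bar FF')$ is constant and equal to $k$, so $F$ never vanishes. Write $F=re^{i\theta}$ with smooth real functions $r>0$ and $\theta$. Then $r(0)=1$, $r'(0)=0$ and $r^2\theta'=k$. Multiplying (2) by $e^{-i\theta}$ and taking real parts gives

$$
r''+(k^2+\lambda H'')\,r=r\,\theta'^2=k^2r^{-3}. \tag{3}
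$$

Set $w=r-1+\lambda H$. Then $w(0)=w'(0)=0$, and (3) gives $w''=-k^2(r-r^{-3})-\lambda H''\cdot(r-1)$. That is,

$$
w''=-p\cdot(r-1),\qquad\text{where}\quad p=k^2(1+r^{-1}+r^{-2}+r^{-3})+\lambda H''. \tag{4}
$$

*We claim that $r-1$ takes both positive and negative values in every interval $(0,\delta)$.*

Since $p(0)=4k^2>0$, we may shrink $\delta$ so that $p>0$ on $(0,\delta)$. Suppose that $r\ge1$ on $(0,\delta)$. By (4), $w''\le0$ there, so $w\le0$. Hence $\lambda H\le1-r\le0$ on $(0,\delta)$, which is false. Likewise, $r\le1$ on $(0,\delta)$ would give $w\ge0$ and $\lambda H\ge 1-r\ge0$, which is also false. This proves the claim.

In particular, $r-1$ has infinitely many zeros in $(0,T)$. By Rolle's theorem, so does $r'$. On $(0,T)$ the linear equation (2) has analytic coefficients, so $F$ and $r=|F|>0$ are real-analytic there. By the claim, $r$ is not constant on this interval. Therefore $r'$ has infinitely many zeros in $(0,T)$, and each of them is isolated.

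**Step 3. The eigenfunctions.**

Take any $\lambda>m^2$ from Step 1. The solution $F$ of Step 2 is then $2\pi$-periodic, so

$$
u(x,y)=\operatorname{Re}\big(F(x)e^{imy}\big)=r(x)\cos\varphi,\qquad \varphi=\theta(x)+my,
$$

is an eigenfunction on $\mathbb T^2$ with eigenvalue $\lambda$. We have

$$
u_y=-mr\sin\varphi,\qquad u_x=r'\cos\varphi-r\theta'\sin\varphi .
$$

Thus $(x,y)$ is a critical point if and only if $\sin\varphi=0$ and $r'(x)=0$. In other words, there are exactly $2|m|$ critical points over each zero of $r'$, and none over any other $x$. The critical points over an isolated zero of $r'$ are therefore isolated in $\mathbb T^2$. By Step 2 there are infinitely many such zeros in $(0,T)$. This proves (a).

The projection $(x,y)\mapsto x$ maps $\{u=1\}$ onto $\{r\ge1\}$ and $\{u>1\}$ onto $\{r>1\}$. By the claim in Step 2, both images have infinitely many components. A continuous surjection cannot increase the number of components, so (b) follows. $\qquad\blacksquare$

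## 3. A complement: most of the spectrum

Let $\mathcal N(\Lambda)$ be the number of eigenvalues of $-\Delta_g$ in $[0,\Lambda]$, counted with multiplicity. Let $\mathcal N^*(\Lambda)$ count, again with multiplicity, those whose eigenspace contains a real function satisfying (a) and (b).

**Theorem 2.** *For the metric (1), with $\eta=\max|H''|<1$,*

$$
\liminf_{\Lambda\to\infty}\frac{\mathcal N^*(\Lambda)}{\mathcal N(\Lambda)}\ \ge\ \Big(1-\frac2N\Big)\Big(1-\frac2\pi\arctan\sqrt\eta\Big)\frac{1-\eta}{1+\eta}\ >0 .
$$

Choosing first $N$ large and then $\varepsilon$ small makes this bound arbitrarily close to $1$. It also makes $g$ arbitrarily close to the flat metric in the $C^\infty$ topology.

*Proof.* For $j\in\mathbb Z/N\mathbb Z$ and $m\in\mathbb Z$, let $V_{j,m}\subset L^2(\mathbb T^2)$ be the closed span of the functions $e^{i(nx+my)}$ with $n\equiv j \pmod N$. These are the joint eigenspaces of the translation $x\mapsto x+T$ and the translations in $y$. Those translations are isometries of both $g$ and the flat metric. So both Laplacians split as orthogonal direct sums over the spaces $V_{j,m}$.

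The Rayleigh quotient of $g$ is

$$
\frac{\int(|u_x|^2+|u_y|^2)\,dx\,dy}{\int Q\,|u|^2\,dx\,dy},\qquad 1-\eta\le Q\le1+\eta .
$$

Apply the min–max principle on each $V_{j,m}$. It shows that the eigenvalues of $g$, with multiplicity, can be labelled $\lambda_{n,m}$, $(n,m)\in\mathbb Z^2$, in such a way that

$$
\frac{n^2+m^2}{1+\eta}\le\lambda_{n,m}\le\frac{n^2+m^2}{1-\eta} \tag{5}
$$

and $\lambda_{n,m}$ has an eigenfunction $f(x)e^{imy}$ with $f(x+T)=e^{inT}f(x)$.

Call $(n,m)$ *good* if $m\ne0$, $N\nmid 2n$ and $n^2>\eta m^2$. For a good pair, $e^{inT}$ is not real. As in Step 1, $f$ and $\bar f$ are then independent, so all solutions of (2) with $\lambda=\lambda_{n,m}$ are $2\pi$-periodic. Also $\lambda_{n,m}>m^2$ by (5). Steps 2 and 3 therefore give an eigenfunction with eigenvalue $\lambda_{n,m}$ satisfying (a) and (b).

By (5), $\mathcal N^*(\Lambda)$ is at least the number of good pairs in the disc $n^2+m^2\le(1-\eta)\Lambda$. The condition $N\nmid2n$ excludes at most two residue classes modulo $N$. The condition $n^2>\eta m^2$ excludes two sectors of total angle $4\arctan\sqrt\eta$. The condition $m\neq0$ excludes $O(\sqrt\Lambda)$ pairs. Counting lattice points gives

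$$
\mathcal N^*(\Lambda)\ge\Big(1-\frac2N\Big)\Big(1-\frac2\pi\arctan\sqrt\eta\Big)\pi(1-\eta)\Lambda-O(\sqrt\Lambda).
$$

Finally, (5) gives $\mathcal N(\Lambda)\le\pi(1+\eta)\Lambda+O(\sqrt\Lambda)$. Dividing proves the theorem. $\qquad\blacksquare$
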